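# The graph p-biharmonic equation: sharp thresholds and exact rate for the continuum limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi and Burger proved that solutions of the $p$-biharmonic equation on a random geometric graph converge in $TL^p$ when $n\varepsilon^d\gg\sqrt{n\log n}$. We show that $n\varepsilon^d\to\infty$ is necessary and sufficient, and that it gives convergence in every $TL^q$. Convergence is uniform down to the connectivity scale. For regular domains and densities, and under explicit nondegeneracy conditions, the error has exact order $\varepsilon+1/(n\varepsilon^d)$.

## 1. Setting and results

We assume the following throughout.

- $\Omega\subset\mathbb R^d$, $d\ge2$, is a bounded connected Lipschitz domain.
- $X_1,X_2,\dots$ are i.i.d. with law $\mu=\rho\,dx$. The Borel density $\rho$ lies between two positive constants on $\Omega$ and vanishes outside $\Omega$.
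- The kernel $\eta\ge0$ is bounded, Borel and compactly supported, and $\eta\ge\eta_0>0$ near $0$.
- $f$ is bounded and Borel, $1<p<\infty$, $\lambda>0$, and $\varepsilon=\varepsilon_n\to0$.

Put $K=n\varepsilon^d$, $V_n=\{X_1,\dots,X_n\}$, $\mu_n=\frac1n\sum_i\delta_{X_i}$, $\eta_\varepsilon(x)=\varepsilon^{-d}\eta(|x|/\varepsilon)$, and
$$L_nz(x)=\varepsilon^{-2}\int\eta_\varepsilon(x-y)\,(z(x)-z(y))\,d\mu_n(y).$$
Two vertices are joined if $\eta_\varepsilon(x-y)>0$. Replacing $(\eta,\varepsilon)$ by $(R^{d+2}\eta(R\,\cdot),R\varepsilon)$ leaves $L_n$ unchanged, so we assume $\operatorname{supp}\eta\subset[0,1]$. We write $\|\cdot\|_q$ and $\langle\cdot,\cdot\rangle$ for the norms and pairing of $L^q(\mu_n)$.

The graph $p$-biharmonic equation is $L_n(|L_nu_n|^{p-2}L_nu_n)=\lambda(f-u_n)$. Its unique solution minimizes $\frac1p\|L_nz\|_p^p+\frac\lambda2\|z-f\|_2^2$. With $r=p/(p-1)$ and $\Psi(t)=|t|^{r-2}t$, it becomes
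$$L_nu_n=\Psi(v_n),\qquad L_nv_n=\lambda(f-u_n).\tag{1}$$

Let $\sigma=\int\eta(|h|)h_1^2\,dh$ and $\mathcal E(w,\varphi)=\frac\sigma2\int\rho^2\nabla w\cdot\nabla\varphi$. We write $Lw=g$ if $w\in H^1(\Omega)$ and $\mathcal E(w,\varphi)=\int g\varphi\,d\mu$ for all $\varphi\in H^1(\Omega)$. The limiting Neumann problem is
$$Lu=\Psi(v),\qquad Lv=\lambda(f-u).\tag{2}$$
We prove that (2) has exactly one solution with $u,v\in H^1(\Omega)\cap C(\overline\Omega)$.

We use two published regularity results.

**(R1)** (De Giorgi–Nash up to the boundary; see [13].) If $Lw\in L^q(\Omega)$ for all $q<\infty$, then $w\in C(\overline\Omega)$.

**(R2)** ([14, Theorem 2.4.2.7].) If $\partial\Omega$ is $C^{1,1}$ and $\rho|_\Omega$ is Lipschitz, then $(1+L)^{-1}:L^q(\Omega)\to W^{2,q}(\Omega)$ is bounded for $2\le q<\infty$.

Under the hypotheses of [1], (R2) and Green's formula show that our $u$ is the weak solution considered there.

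### Previous results

The best result I know for (1) is that of Shi and Burger [1]. They prove $TL^p$ convergence of $u_n$, without a rate, when $K\gg\sqrt{n\log n}$. They require smooth $\partial\Omega$, $\rho\in C^1$, continuous $f$, and monotone piecewise Lipschitz $\eta$. They describe their condition on the radius as necessary, and it is assumed again for a related equation in [2].

More is known for first-order energies and for the linear graph Laplacian.

- Γ-convergence holds above the connectivity scale [3, 4]. Uniform Sobolev inequalities are studied in [5] for $\varepsilon\gtrsim W_\infty(\mu_n,\mu)$.
- Compactness and homogenization on sparser Poisson clouds are treated in [6, 7].
- For constant density and fixed supercritical $K$, Armstrong and Venkatraman [8] obtain the rate $\varepsilon$ (for $d\ge3$) towards a homogenized operator that depends on $K$.
- On closed manifolds with $C^{2,\alpha}$ density, García Trillos, Li and Venkatraman [9] obtain the eigenpair error $\varepsilon^2\log(1/\varepsilon)$ when $n\varepsilon^{d+4}\gtrsim\log n$.

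None of [3–9] treats the nonlinear fourth-order problem (1).

### New results

**Theorem 1 (sharp threshold).** *If $K\to\infty$, then almost surely*
$$\|u_n-u\|_q+\|v_n-v\|_q+\|L_nu_n-Lu\|_q\to0\qquad\text{for every }q<\infty.$$
*If $K\not\to\infty$ and $f$ is not a.e. constant, then $\|u_n-u\|_1$ does not tend to $0$, even in probability.*

Since $u\in C(\overline\Omega)$, the convergence $\|u_n-u\|_q\to0$ is equivalent to $TL^q$ convergence. The graph need not be connected.

Let $V_n'$ be the largest component of the graph. Fix $\tau>0$, and call an edge *strong* if $\eta(|x-y|/\varepsilon)\ge\tau$. Call $n$ *admissible* if $V_n'$ is connected by strong edges. For $\eta=1_{[0,1]}$, which is the hypergraph case of [1], every $n$ is admissible with $\tau=1$.

**Theorem 2 (uniform convergence).** *Let $K\to\infty$. Almost surely $|V_n'|/n\to1$, and along admissible $n$,*
$$\max_{V_n'}\big(|u_n-u|+|v_n-v|\big)\to0.$$
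*Moreover, there are constants $c_*,C_*>0$ with the following properties. If $K\ge C_*\log n$, the convergence is almost surely uniform on all of $V_n$. If $K\le c_*\log n$ and $f$ is continuous and nonconstant, it is almost surely not uniform on $V_n$.*

**Theorem 3 (exact rate).** *Let $K\to\infty$, let $\partial\Omega$ be $C^{1,1}$, and let $\rho|_\Omega$ be Lipschitz, so that $u,v\in C^1(\overline\Omega)$. Put $\mathrm{err}_n=\|u_n-u\|_2+\|v_n-v\|_{\min(2,r)}$. The following hold almost surely.*

*(i) If $p\le2$, or if $|v|+|\nabla v|>0$ on $\overline\Omega$, then $\mathrm{err}_n=O(\varepsilon+1/K)$. In the remaining case, $\mathrm{err}_n=O((\varepsilon+1/K)^{r/2})$.*

*(ii) If $\nabla v\not\equiv0$ on $\partial\Omega$, then $\mathrm{err}_n\ge c(\varepsilon+1/K)$ for large $n$.*

When the two bounds match, the best achievable order is $n^{-1/(d+1)}$. It is attained at $\varepsilon\asymp n^{-1/(d+1)}$, which is outside the range of [1]. I do not claim that the exponent $r/2$ in the degenerate case is sharp.

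For every $p$, both conditions on $v$ can hold at once. Take the unit ball with constant density and $v=x_1(3-|x|^2)$, solve $Lu=\Psi(v)$, and set $f=u+Lv/\lambda$.

**Sources of the methods.** Section 2 starts from a P-function in the spirit of Payne [10]. Section 4 combines a classical block recursion, as in [11], with coarsening on good cubes, as in [12]. Measuring consistency in a dual energy norm follows [9]. We also use Stampacchia's iteration and Aubin–Nitsche duality.

**Notation.** Let
$$\mathcal E_n(z,z')=\langle L_nz,z'\rangle=\frac1{2\varepsilon^2}\iint\eta_\varepsilon(x-y)(z(x)-z(y))(z'(x)-z'(y))\,d\mu_n\,d\mu_n,$$
and let $\mathcal E_\varepsilon$ be the same double integral with $\mu$ in place of $\mu_n$. Put
$$B_n=\mathcal E_n+\langle\cdot,\cdot\rangle,\qquad \|z\|_H^2=B_n(z,z),\qquad B(w,\varphi)=\mathcal E(w,\varphi)+\int w\varphi\,d\mu.$$
Constants $c,C$ do not depend on $n$.

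## 2. An estimate on arbitrary graphs

The following estimate needs no connectivity and no Poincaré inequality.

**Proposition 4.** *On a finite set, let $\mathcal Lz(x)=\sum_yc_{xy}(z(x)-z(y))$ with $c_{xy}=c_{yx}\ge0$. If $\mathcal Lu=\Psi(v)$ and $\mathcal Lv=\lambda(f-u)$, then for $4\le q<\infty$,*
$$\sum(\lambda u^2+|v|^r)^{q/2}\le C(p,q)\,\lambda^{q/2}\sum|f|^q.$$

*Proof.* Replacing $(u,f,\mathcal L)$ by $(\sqrt\lambda u,\sqrt\lambda f,\mathcal L/\sqrt\lambda)$, we may assume $\lambda=1$. Put
$$P=\tfrac12u^2+\tfrac1r|v|^r,\qquad m=\tfrac{q-3}2+\tfrac1r,\qquad F=\sum|f|P^{(q-1)/2},$$
$$D_{xy}=(u(x)-u(y))^2+(|v(x)|+|v(y)|)^{r-2}(v(x)-v(y))^2.$$
The last term is $0$ if $v(x)=v(y)$. Taylor's formula gives
$$P(y)-P(x)\ge u(x)(u(y)-u(x))+\Psi(v(x))(v(y)-v(x))+cD_{xy}.$$
Summing against $c_{xy}$ and using the equations,
$$\mathcal LP+c\sum_yc_{xy}D_{xy}\le u\,\mathcal Lu+\Psi(v)\,\mathcal Lv=f\,\Psi(v).\tag{3}$$
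Multiply by $P^m$ and sum. Since $\sum P^m\mathcal LP\ge0$, $|\Psi(v)|\le CP^{1-1/r}$ and $D$ is symmetric,
$$T:=\sum_{x,y}c_{xy}\max(P(x),P(y))^mD_{xy}\le CF.$$

Let $\psi(t)=|t|^{q-2}t$. By Taylor's formula,
$$|\mathcal L\psi(u)-\psi'(u)\mathcal Lu|(x)\le C\sum_yc_{xy}(|u(x)|+|u(y)|)^{q-3}(u(x)-u(y))^2.$$
Also $v\,\psi'(u)\,\mathcal Lu=\psi'(u)|v|^r\ge0$ and $|v|\le CP^{1/r}$. Hence
$$\sum\psi(u)(f-u)=\sum v\,\mathcal L\psi(u)\ge-CT,$$
and so $\sum|u|^q\le CF$.

Next test $\mathcal Lu=\Psi(v)$ with $|v|^{k-1}v$, where $k=rq/2-r+1$. Since $k-r/2=rm$,
$$\sum|v|^{rq/2}\le C\sum_{x,y}c_{xy}(|v(x)|+|v(y)|)^{k-1}|u(x)-u(y)|\,|v(x)-v(y)|\le CT.$$
Thus $\sum P^{q/2}\le CF$, and Hölder's inequality finishes the proof. ∎

Consequently,
$$u_n,\ v_n,\ L_nu_n,\ L_nv_n\text{ are bounded in }\|\cdot\|_q\text{ for all }q<\infty,\qquad\|u_n\|_H+\|v_n\|_H\le C.\tag{4}$$

## 3. Probabilistic tools

Unless stated otherwise, $K\to\infty$ and $n$ is large. Put
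$$\delta=(\varepsilon+1/K)^{1/2},\qquad\text{so that}\qquad\delta^2\ge(\varepsilon^d/K)^{1/(d+1)}\ge n^{-1/3}.$$

To estimate probabilities, we replace $V_n$ by a Poisson process of intensity $n\mu$, each point keeping mass $1/n$. Expectations refer to this model, and $\|Y\|_{(m)}=(\mathbb E|Y|^m)^{1/m}$.

An event holds *with overwhelming probability* (w.o.p.) if its probability is $1-O(n^{-M})$ for every $M$. The process has exactly $n$ points with probability at least $c/\sqrt n$, and it is then an i.i.d. sample. By Borel–Cantelli, **an event that holds w.o.p. holds for the original sample, almost surely, for all large $n$.**

Let $\mathcal Q$ be the set of half-open cubes of the grid $\varepsilon\mathbb Z^d$ within distance $\varepsilon$ of $\Omega$. Let $x_Q$ be the centre of $Q$, and $Q^*$ the concentric cube of side $3\varepsilon$.

**Lemma 5.** *Let $F_1$ and $F$ be deterministic Borel functions, bounded by $1$ and supported in $Q^*$ and $Q^*\times Q^*$ respectively. For every $m$, the variables*
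$$\xi(F_1)=\varepsilon^{-d}\int F_1\,d(\mu_n-\mu),\qquad Y(F)=\Big(\varepsilon^{-d}\int\xi(F(x,\cdot))^2\,d\mu_n(x)\Big)^{1/2},$$
$$\xi_2(F)=\varepsilon^{-2d}\iint F\,d(\mu_n^{\otimes2}-\mu^{\otimes2})$$
*have $\|\cdot\|_{(m)}\le C_mK^{-1/2}$.*

*Proof.* The first bound follows from
$$\log\mathbb Ee^{\pm\sqrt K\xi(F_1)}=n\int\big(e^{\pm F_1/\sqrt K}-1\mp F_1/\sqrt K\big)\,d\mu\le C.$$
In particular, $D=\varepsilon^{-d}\mu_n(Q^*)$ has bounded moments. Hölder's inequality and the Mecke formula give
$$\mathbb EY(F)^{2m}\le\varepsilon^{-d}\int_{Q^*}\mathbb E\big[(D+K^{-1})^{m-1}(|\xi(F(x,\cdot))|+K^{-1})^{2m}\big]\,d\mu(x)\le C_mK^{-m}.$$
Finally, $|\xi_2(F)|\le D^{1/2}Y(F)+|\xi(\bar F)|$, where $\bar F=\varepsilon^{-d}\int F(\cdot,y)\,d\mu(y)$ is bounded. ∎

A *field* is a family $a=(a_Q)_{Q\in\mathcal Q}$, with norms $|a|_q=(\varepsilon^d\sum_Q|a_Q|^q)^{1/q}$. A random field $\omega\ge0$ is **small** if, for each $q<\infty$, we have $|\omega|_q\le C_q\delta$ w.o.p. Sums, products and bounded multiples of small fields are small. So is the constant field $\varepsilon$.

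A field $Y$ is *local* if each $Y_Q$ depends only on the points within distance $C\varepsilon\log^4n$ of $Q$. It then splits into $O(\log^{4d}n)$ families, each consisting of independent variables. If $m\ge2$ and $\|Y_Q-\mathbb EY_Q\|_{(m)}\le AK^{-1/2}$ for all $Q$, the Marcinkiewicz–Zygmund inequality gives
$$\Big\|\varepsilon^d\sum_Q(Y_Q-\mathbb EY_Q)\Big\|_{(m)}\le C_mA\,n^{-1/2}\log^{4d}n.\tag{5}$$
Applying (5) to $Y^q$ with $A=C\delta^{q-1}$, and then Markov's inequality, gives the following criterion.

**(S)** *A local field $Y\ge0$ with $\|Y_Q\|_{(m)}\le C_mK^{-1/2}$ for all $m$ and $Q$ is small.*

## 4. Coarse-graining below connectivity

Write $[\psi]_Q=\|\psi\|_{W^{1,\infty}(Q^*)}$ and
$$\Gamma z(x)=z(x)^2+\varepsilon^{-2}\int\eta_\varepsilon(x-y)(z(x)-z(y))^2\,d\mu_n(y).$$

**Proposition 6.** *There is a small field $\omega$ with $\mu_n(Q^*)\le C(1+\omega_Q)\varepsilon^d$ for which the following holds w.o.p. Let $W$ be the union of the cubes with $\omega_Q\ge1$. For every $z:V_n\to\mathbb R$ there are a continuous function $\Lambda z$ on $\bigcup Q^*$, multilinear on each grid cube, and a field $\gamma\ge0$ with $|\gamma|_2\le C\|z\|_H$, such that for every $Q$:*

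*(a) $[\Lambda z]_Q\le C(1+\omega_Q)\gamma_Q$;*

*(b) $\int_{Q^*\setminus W}|z-\Lambda z|^2\,d\mu_n\le C\varepsilon^{d+2}\gamma_Q^2$;*

*(c) $\int_Q\Gamma z\,d\mu_n\le C\varepsilon^d\gamma_Q^2$.*

*Proof.* **Cells.** Cover $\Omega$ by finitely many open sets $U_i\subset\Omega$, each a bi-Lipschitz image of $(0,1)^d$. Choose them together with a Lipschitz partition of unity $(\chi_i)$ on $\Omega$ such that $\operatorname{supp}\chi_i$ has positive distance from $\Omega\setminus U_i$.

In each chart, divide the cube into triadic cubes of side comparable to $\varepsilon$, and call their images *cells*. Cells are *adjacent* if they share a face. Take the side small enough that $\eta(|x-y|/\varepsilon)\ge\eta_0$ whenever $x,y$ lie in equal or adjacent cells. A *$j$-block* is the image of a triadic cube made of $3^{jd}$ cells.

**Good blocks.** A cell $A$ is *good* if $\mu_n(A)\ge\mu(A)/2$. A $(j+1)$-block is good if at most one of its $3^d$ children is bad. Let $\pi_j$ be the largest probability that a $j$-block is bad. Then $\pi_0\le e^{-cK}$, and independence gives $\pi_{j+1}\le9^d\pi_j^2$. Hence
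$$\pi_j\le e^{-c'K2^j}.\tag{6}$$

Let $J\ge0$ be the least integer with $K2^J\ge\log^2n$. Then $3^J\le\log^4n$. If $J>0$, then $K<\log^2n$, so $3^J\varepsilon\to0$ and $J$-blocks exist. By (6), w.o.p. all $J$-blocks are good.

The *core* of a good cell is the cell itself. The core of a larger good block is the union of the cores of its good children. We claim that cores are nonempty connected sets of cells, and that the cores of two adjacent good $j$-blocks contain adjacent cells. This follows by induction from two facts:

- The grid $\{1,2,3\}^d$ remains connected when one point is removed.
- Of the $3^{d-1}\ge3$ pairs of children across a common face, at most two contain a bad child.

The *backbone* of a chart is the union of the cores of its $J$-blocks. It is connected.

For a cell $A$, let $\ell(A)$ be one plus the largest $j<J$ such that the $j$-block containing $A$ is bad. Put $\ell(A)=0$ if there is no such $j$, that is, if $A$ is in the backbone. Choose a cell $A^\circ$ in the core of the $\ell(A)$-block containing $A$. For $\ell(A)\le j\le J$, it also lies in the core of the $j$-block containing $A$.

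Let $N_Q$ be the maximum of $3^{d\ell(A)}$ over the cells of all charts within distance $C_1\varepsilon$ of $Q$, where $C_1$ is a large constant. Define
$$\omega_Q=N_Q-1+|\xi(1_{Q^*})|.$$
This field is local, and it is small by (6), Lemma 5 and (S). The bound on $\mu_n(Q^*)$ is immediate.

**The field $\gamma$.** Put $G_A^2=\varepsilon^{-d}\int_A\Gamma z\,d\mu_n$. With $\mathcal M$ the Hardy–Littlewood maximal operator, set
$$\gamma_Q=\sum_i\inf_Q\mathcal M\Big(\sum_{A\text{ in chart }i}G_A1_A\Big).$$
The maximal theorem gives $|\gamma|_2\le C\|z\|_H$. Moreover,
$$\sum_{\operatorname{dist}(A,Q)\le R\varepsilon}G_A\le CR^d\gamma_Q\qquad(R\ge1).\tag{7}$$
This implies (c).

**The function $\Lambda z$.** Let $z_A$ be the $\mu_n$-mean of $z$ on a good cell $A$. Good cells have mass at least $c\varepsilon^d$. So, for adjacent good cells $A,A'$, Jensen's inequality gives
$$|z_A|\le CG_A,\qquad|z_A-z_{A'}|\le C\varepsilon G_A,\qquad\int_A|z-z_A|^2\,d\mu_n\le C\varepsilon^{d+2}G_A^2.\tag{8}$$
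In chart $i$, put $\bar z_i=z_{A^\circ}$ on $A$. Set $\bar z=\sum_i\chi_i\bar z_i$.

Let $A,A'$ be any adjacent cells and let $j=\max(\ell(A),\ell(A'))$. The cells $A^\circ$ and $A'^\circ$ are joined within the cores of the $j$-blocks containing $A$ and $A'$. Hence
$$|z_{A^\circ}-z_{A'^\circ}|\le C\varepsilon\sum_{A''\text{ in these blocks}}G_{A''}.\tag{9}$$
Two points of a chart at distance $O(\varepsilon)$ are joined by boundedly many adjacent cells. So (7)–(9) give
$$|\bar z(x)|\le CN_Q\gamma_Q,\qquad|\bar z(x)-\bar z(y)|\le C\varepsilon N_Q\gamma_Q$$
for $x,y\in\Omega$ within distance $O(\varepsilon)$ of $Q$.

For each grid node $a$ of $\bigcup\overline{Q^*}$, choose $y_a\in\Omega$ with $|y_a-a|\le C\varepsilon$. Let $\Lambda z$ be the multilinear interpolant of the values $\bar z(y_a)$. Then (a) holds, and
$$|\Lambda z-\bar z|\le C\varepsilon N_Q\gamma_Q\quad\text{on }Q\cap\Omega.\tag{10}$$
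If $Q\not\subset W$, then $N_Q=1$, so $A^\circ=A$ for every cell meeting $Q$. Thus (8) and (10) give (b) with $Q$ in place of $Q^*$. Replacing $\gamma_Q$ by its maximum over the cubes in $Q^*$ completes the proof. ∎

We record three consequences, valid w.o.p. First,
$$\mu_n(W)\le C|\omega|_8^8\le C\delta^8.\tag{11}$$

Second, if $Q$ meets $\Omega$, then $|Q^*\cap\Omega|\ge c\varepsilon^d$. For such $Q\not\subset W$ and Lipschitz $\varphi$, (a) and (b) give
$$\int_Q|z-\varphi|^2\,d\mu_n\le C\int_{Q^*\cap\Omega}|\Lambda z-\varphi|^2\,dx+C\varepsilon^{d+2}(\gamma_Q+\operatorname{Lip}\varphi)^2.\tag{12}$$

Third, put $q_\pm=2d/(d\mp1)$. Then
$$\|\Lambda z\|_{W^{1,q_-}(\Omega)}\le C\|z\|_H,\qquad\|\Lambda z\|_q\le C_q\|z\|_H\quad(q<q_+).\tag{13}$$
Indeed, (a) and Hölder's inequality give $\big|[\Lambda z]\big|_{q_-}\le C\|z\|_H$, which proves the first bound. For $Q$ meeting $\Omega$,
$$\sup_Q|\Lambda z|\le C\varepsilon^{-d}\int_{Q^*\cap\Omega}|\Lambda z|\,dx+C\varepsilon[\Lambda z]_Q.$$
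Both terms have $|\cdot|_{q_+}$-norm at most $C\|z\|_H$, by Sobolev's embedding and the inequality $\varepsilon|a|_{q_+}\le|a|_{q_-}$. Hölder's inequality and $\mu_n(Q)\le C(1+\omega_Q)\varepsilon^d$ now give the second bound.

## 5. Consistency and proof of Theorem 1

Let $o_Q(\varphi)$ be the oscillation of $\nabla\varphi$ on $Q^*$. Let $\beta_Q=\varepsilon^{-d}\int_{Q^*}|\rho-\rho_Q|$, where $\rho_Q$ is the mean of $\rho$ on $Q^*$. The field $\beta$ is bounded, and $|\beta|_2\to0$ by continuity of translations in $L^1(\mathbb R^d)$.

**Proposition 7.** *There is a small field $\omega'$ such that w.o.p., for all $\varphi\in C^1(\mathbb R^d)$ and all $z$,*
$$|\mathcal E_n(\varphi,z)-\mathcal E(\varphi,\Lambda z)|+\Big|\langle\varphi,z\rangle-\int\varphi\,\Lambda z\,d\mu\Big|\le C\,\big|o(\varphi)+(\beta+\omega')[\varphi]\big|_2\,\|z\|_H.\tag{14}$$
*For each fixed bounded Borel function $g$, w.o.p., for all $z$,*
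$$\Big|\langle g,z\rangle-\int g\,\Lambda z\,d\mu\Big|\le C\delta\|z\|_H.\tag{15}$$

*Proof.* Put $\psi=\Lambda z$, $y_1=(z-\psi)1_{W^c}$ and $y_2=(z-\psi)1_W$. It suffices to bound each error in (14) by
$$C\varepsilon^d\sum_Q\big(o_Q+(\beta_Q+\omega_Q')[\varphi]_Q\big)\gamma_Q.$$
Extra factors $1+\omega_Q$ can be absorbed by enlarging $\omega'$, because $o_Q\le2[\varphi]_Q$ and $\beta_Q\le C$.

*Step 1: the bias.* Writing the increment of $\psi$ as an integral along a segment,
$$\mathcal E_\varepsilon(\varphi,\psi)=\frac12\int\eta(|h|)\int_0^1\!\!\int h\cdot\nabla\psi(x)\,\frac{\varphi(x^+)-\varphi(x^-)}\varepsilon\,\rho(x^+)\rho(x^-)\,dx\,dt\,dh,$$
where $x^-=x-t\varepsilon h$ and $x^+=x^-+\varepsilon h$. For $x\in Q$, the quotient equals $h\cdot\nabla\varphi(x)+O(o_Q)$. Also $\int_Q|\rho(x^+)\rho(x^-)-\rho(x)^2|\,dx\le C\varepsilon^d\beta_Q$. So, for any Lipschitz $\psi$,
$$|\mathcal E_\varepsilon(\varphi,\psi)-\mathcal E(\varphi,\psi)|\le C\varepsilon^d\sum_Q\big(o_Q(\varphi)+\beta_Q[\varphi]_Q\big)[\psi]_Q.\tag{16}$$

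*Step 2: the term $(\mathcal E_n-\mathcal E_\varepsilon)(\varphi,\psi)$.* For an edge with $x\in Q$, replace $\varphi(x)-\varphi(y)$ by $\nabla\varphi(x_Q)\cdot(x-y)$. This costs at most $C\varepsilon^d(1+\omega_Q)^2o_Q[\psi]_Q$ for each $Q$.

On $Q^*$, the function $(\psi-\psi(x_Q))/\varepsilon$ is a combination of $4^d$ nodal hat functions $h_a$ with coefficients $O([\psi]_Q)$. So the remaining error is at most $C\varepsilon^d[\varphi]_Q[\psi]_Q\sum_{a,j}|\xi_2(F_{a,j})|$, where
$$F_{a,j}(x,y)=1_Q(x)\,\eta(|x-y|/\varepsilon)\,\frac{x_j-y_j}\varepsilon\,(h_a(x)-h_a(y)).$$
The last sum is a small field by Lemma 5 and (S).

*Step 3: the term $\mathcal E_n(\varphi,y_1)=\langle L_n\varphi,y_1\rangle$.* For $x\in Q\not\subset W$,
$$\varepsilon L_n\varphi(x)=\nabla\varphi(x_Q)\cdot\int\eta_\varepsilon(x-y)\frac{x-y}\varepsilon\,d\mu_n(y)+O(o_Q).$$
With $\mu$ in place of $\mu_n$, the integral is $O(\beta_Q)$, since the kernel is odd. The difference is controlled in mean square by $d$ variables of the form $Y(F)$, which are small. By (b), the contribution of $Q$ has the required bound.

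*Step 4: the term $\mathcal E_n(\varphi,y_2)$.* Only edges with an endpoint $x\in W$ contribute. For these,
$$|y_2(x)-y_2(x')|\le|z(x)-z(x')|+|\psi(x)-\psi(x')|+|y_1(x')|.$$
Use Cauchy–Schwarz and (c), (a), (b), respectively, on the three terms. This gives
$$|\mathcal E_n(\varphi,y_2)|\le C\varepsilon^d\sum_{Q\subset W}(1+\omega_Q)^3[\varphi]_Q\gamma_Q.$$
On $W$ we have $(1+\omega)^3\le8\omega^3$, and $\omega^3$ is small.

*Step 5: the terms of order zero.* By (a)–(c),
$$\int_Q|z-\psi|\,d\mu_n\le C\varepsilon^d(\varepsilon+\omega_Q^2)\gamma_Q.$$
Freezing $\psi$ at $x_Q$ gives
$$\Big|\int_Qg\psi\,d(\mu_n-\mu)\Big|\le C\varepsilon^d\big(\varepsilon(1+\omega_Q)+|\xi(g1_Q)|\big)[\psi]_Q.$$
Summing proves (15). For the second term of (14), freeze $\varphi$ as well and use $\xi(1_Q)$. ∎

**Lemma 8.** *Almost surely, the following holds. Whenever $\|z_n\|_H\le C$ along a subsequence, there are a further subsequence and $w\in H^1(\Omega)$ such that, for all $\varphi\in C_c^\infty(\mathbb R^d)$,*
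$$\mathcal E_n(\varphi,z_n)\to\mathcal E(\varphi,w),\qquad\limsup_n\|(z_n-\varphi)1_{W^c}\|_2\le C\|w-\varphi\|_{L^2(\Omega)}.$$

*Proof.* By (13) and Rellich's theorem, a subsequence of $\Lambda z_n$ converges to some $w$, weakly in $W^{1,q_-}(\Omega)$ and strongly in $L^2(\Omega)$. By (a), $1_{W^c}\nabla\Lambda z_n$ is bounded in $L^2$, while $1_W\nabla\Lambda z_n\to0$ in $L^1$. Hence $w\in H^1(\Omega)$. Now apply (14) and (12). ∎

**Proof of Theorem 1.** *Uniqueness.* Two solutions $(u,v)$ and $(u',v')$ of (2) satisfy
$$\int(\Psi(v)-\Psi(v'))(v-v')\,d\mu=\mathcal E(u-u',v-v')=-\lambda\int(u-u')^2\,d\mu.$$
Since $\Psi$ is strictly increasing, they coincide.

*Existence and convergence.* Almost surely, $\mu_n\rightharpoonup\mu$ and $f\mu_n\rightharpoonup f\mu$. By (4), Lemma 8 applies to $u_n$ and $v_n$ along any subsequence, giving limits $u,v\in H^1(\Omega)$.

For smooth $\varphi$ and any $q<\infty$,
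$$|\mathcal E(\varphi,u)|=\lim|\langle\varphi,L_nu_n\rangle|\le C_q\|\varphi\|_{L^{q'}(\mu)}.$$
So $Lu\in L^q$ for all $q<\infty$, and $u\in C(\overline\Omega)$ by (R1). The same holds for $v$.

Take $\varphi$ uniformly close to $u$ in Lemma 8. This gives $\|(u_n-u)1_{W^c}\|_2\to0$. With (4) and (11), it follows that $\|u_n-u\|_q\to0$ for every $q<\infty$. The same holds for $v_n-v$, and hence for $\Psi(v_n)-\Psi(v)$.

Testing (1) with smooth functions and passing to the limit gives (2). By uniqueness, the whole sequence converges.

*Necessity.* Suppose $u=f$ a.e. Then $v$ is constant. Since $\int\Psi(v)\,d\mu=0$, we get $v=0$, so $u$ is constant. Therefore $\|f-u\|_{L^1(\mu)}>0$ when $f$ is not a.e. constant.

At an isolated vertex, (1) gives $u_n=f$. In the original i.i.d. model, put
$$Z_n=\frac1n\sum_i|f-u|(X_i)\,1_{\{X_i\text{ isolated}\}}\le\|u_n-u\|_1.$$
The variables $Z_n$ are uniformly bounded, and their means are at least $(1-C\varepsilon^d)^{n-1}\|f-u\|_{L^1(\mu)}$. Along a subsequence with $K$ bounded, this is at least $c>0$. So $Z_n$ does not tend to $0$ in probability. ∎

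## 6. Proof of Theorem 2

A vertex outside $W$ lies in the backbone of every chart containing it. By (11), two overlapping charts share such a vertex for large $n$. Since $\Omega$ is connected, all vertices outside $W$ lie in one component. Thus $|V_n'|/n\to1$.

Put $\theta=1/(4d)$. Let $m_*=1/n$ if $J>0$. If $J=0$, let $m_*=c_0\varepsilon^d$, with $c_0$ so small that every good cell has mass at least $2m_*$. The next two lemmas hold almost surely for all large admissible $n$.

**Lemma 9.** *There is $m_0>0$ with the following property. If $z$ is supported in a subset of $V_n'$ of mass at most $m\in[m_*,m_0]$, then*
$$\|z\|_2\le Cm^\theta\mathcal E_n(z,z)^{1/2}.$$

*Proof.* We claim that
$$\|(z-\Lambda z)1_{V_n'}\|_2\le Cm_*^\theta\|z\|_H.\tag{17}$$
Given this, (13) with $1/q=1/2-\theta$ and Hölder's inequality yield $\|z\|_2\le Cm^\theta\|z\|_H$. The lemma then follows by absorption, for small $m_0$.

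If $J=0$, then $K\ge\log^2n$, and w.o.p. $W=\emptyset$ by Chernoff's bound. So (17) follows from (b).

Let $J>0$, so that $K<\log^2n$. W.o.p. every cube contains at most $C\log^2n$ points. Put $k=\lceil\log^2n\rceil$. In a fixed chart, consider chains of $k$ pairwise disjoint bad blocks in which consecutive blocks are within distance $\varepsilon$. A $j$-block is within distance $\varepsilon$ of at most $C3^{jd}$ blocks of each level. By independence and (6), the expected number of chains is at most
$$C\varepsilon^{-d}\Big(\sum_jC3^{jd}\pi_j\Big)^k\le Cn2^{-k}.$$
So w.o.p. there is no such chain.

The complement of the backbone in $U_i$ is a disjoint union of maximal bad blocks, each of diameter at most $C\varepsilon\log^4n$. Hence every graph path in $U_i$ whose endpoints are at least $\varepsilon\log^7n$ apart meets the backbone.

Take $x\in V_n'\cap Q$ with $\chi_i(x)>0$. The ball $B(x,2\varepsilon\log^7n)$ contains at most $\log^Cn$ vertices, all in $U_i$. Since $|V_n'|\ge n/2$, a self-avoiding path of strong edges leads from $x$ out of this ball. Before leaving, it reaches a vertex $x'$ in a backbone cell $A'$.

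By the definition of $G_A$, a strong edge $yy'$ with $y\in A$ satisfies $|z(y)-z(y')|\le C\varepsilon KG_A$. By (8), $|z(x')-\bar z_i(x')|\le C\varepsilon\sqrt K\,G_{A'}$. We bound $|\bar z_i(x')-\bar z_i(x)|$ by applying (9) along $O(\log^7n)$ adjacent cells. Now (7) and (10) give
$$|z(x)-\Lambda z(x)|\le\varepsilon(\log n)^C\gamma_Q.$$
Square and sum over $x$. Since $\varepsilon(\log n)^{C'}\le n^{-\theta}$ for large $n$, this proves (17). ∎

**Lemma 10.** *Let $L_nz\le g$ and let $\varphi$ be Lipschitz. Suppose $\mu_n(z>\varphi)\le m\in[m_*,m_0]$. Then*
$$\max_{V_n'}(z-\varphi)\le Cm^{\theta/2}M+C\varepsilon^2\max_{V_n'}|g|,\qquad M=\|g\|_{2/\theta}+\operatorname{Lip}\varphi.$$

*Proof.* Put $y=z-\varphi$, $y_t=(y-t)_+1_{V_n'}$ and $A_t=\{y_t>0\}$. The degree $\deg(x)=\int\eta_\varepsilon(x-x')\,d\mu_n(x')$ is at most $C(1+\omega_Q)$ on $Q$. So it is bounded in every $\|\cdot\|_q$ with $q<\infty$.

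Suppose $\mu_n(A_t)\le m'\in[m_*,m_0]$. By Hölder's inequality and Lemma 9,
$$\begin{aligned}\mathcal E_n(y_t,y_t)\le\mathcal E_n(y,y_t)&\le\langle g,y_t\rangle+\operatorname{Lip}\varphi\,\Big(\int_{A_t}\deg\,d\mu_n\Big)^{1/2}\mathcal E_n(y_t,y_t)^{1/2}\\&\le CM\,m'^{(1-\theta)/2}\,\mathcal E_n(y_t,y_t)^{1/2}.\end{aligned}$$
Lemma 9 then gives $\|y_t\|_2\le C_2Mm'^{(1+\theta)/2}$. By Chebyshev's inequality, $\mu_n(A_{t+h})\le m'/4$ for $h=2C_2Mm'^{\theta/2}$. Iterating from $t=0$, we reach a level $t\le CMm^{\theta/2}$ with $\mu_n(A_t)<m_*$.

If $J>0$, then $A_t$ is empty and we are done. If $J=0$, let $x$ maximize $y$ on $V_n'$, and assume $y(x)>t$. At least half of the mass of a cell containing $x$ lies outside $A_t$. The degrees are bounded because $W=\emptyset$. Therefore
$$c\varepsilon^{-2}(y(x)-t)\le L_ny(x)\le|g(x)|+C\varepsilon^{-1}\operatorname{Lip}\varphi.$$
Since $\varepsilon\le Cm^{\theta/2}$, the lemma follows. ∎

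**Uniform convergence on $V_n'$.** Let $P=\frac\lambda2u_n^2+\frac1r|v_n|^r$. As in (3), $L_nP\le g:=\lambda f\Psi(v_n)$, and $|g|\le CP^{1/p}$. Apply Lemma 10 with $\varphi$ a large constant. By (4),
$$\max_{V_n'}P\le C+C\varepsilon^2\big(\max_{V_n'}P\big)^{1/p}.$$
So $u_n$, $v_n$, $L_nu_n$ and $L_nv_n$ are uniformly bounded on $V_n'$.

Given $\alpha>0$, choose a Lipschitz $\varphi$ with $u+\alpha\le\varphi\le u+2\alpha$. Theorem 1 gives $\mu_n(u_n>\varphi)\to0$. Lemma 10 then gives $\limsup\max_{V_n'}(u_n-u)\le2\alpha$. The same argument applies to $-u_n$ and $\pm v_n$.

**The thresholds.** If $K\ge C_*\log n$, the probability that some cell is empty is at most $Cne^{-cK}$. This is summable for large $C_*$. Thus, eventually, $V_n'=V_n$ and $n$ is admissible with $\tau=\eta_0$.

Now let $K\le c_*\log n$, and let $f$ be continuous and nonconstant. Then $|f-u|\ge c$ on some ball in $\Omega$. Pack into it $c\varepsilon^{-d}$ disjoint balls of radius $2\varepsilon$. Independently, each of them contains exactly one Poisson point, lying within $\varepsilon/2$ of its centre, with probability at least $e^{-CK}$. For small $c_*$ this is at least $n^{-1/3}$. So w.o.p. there is an isolated vertex at which $|u_n-u|=|f-u|\ge c$. ∎

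## 7. Proof of Theorem 3

Assume the hypotheses of Theorem 3. Extend Sobolev functions from $\Omega$ to $\mathbb R^d$ by Stein's operator. Put $\zeta_\varepsilon=\zeta*\vartheta_\varepsilon$, where $\vartheta$ is a standard mollifier. The resolvent $R_n=(1+L_n)^{-1}$ is a contraction on $L^\infty(\mu_n)$ by the maximum principle, and on $L^1(\mu_n)$ by symmetry.

### 7.1 The linear problem

**Proposition 11.** *Fix $0<s<\frac12$ and a bounded Borel function $g$. Let $w=(1+L)^{-1}g$ and $e=R_ng-w_\varepsilon$. Then w.o.p.*
$$\|e\|_H\le C\delta,\qquad\|\Lambda e\|_{H^s(\Omega)}\le C\delta^2,\qquad\|R_ng-w\|_2\le C\delta^2.$$

*Proof.* By (R2), $w\in H^2\cap W^{1,\infty}$. Let $\Sigma$ be the set of cubes with $Q^*\not\subset\Omega$. Then $\beta\le C\varepsilon+C1_\Sigma$.

For $\zeta$ in the unit ball of $H^{2-s}(\Omega)$, we have
$$|o(\zeta_\varepsilon)|_2+\|\zeta-\zeta_\varepsilon\|_{H^1}\le C\varepsilon^{1-s},$$
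$$\big|[\zeta_\varepsilon]\big|_{q_+}+\|\zeta-\zeta_\varepsilon\|_{W^{1,q_+}}\le C,\qquad\big|1_\Sigma[\zeta_\varepsilon]\big|_2\le C\sqrt\varepsilon.$$
The first bound follows by interpolation between $H^1$ and $H^2$. The second follows from $H^{1/2}\subset L^{q_+}$. The third follows from the trace theorem for $H^{1-s}$, integrated over translates of the boundary graphs.

By (a) and Hölder's inequality,
$$|B(\zeta-\zeta_\varepsilon,\Lambda z)|\le C(\varepsilon^{1-s}+|\omega|_{2d})\|z\|_H.$$
Combining these bounds with (14), w.o.p., for all such $\zeta$ and all $z$,
$$|B_n(\zeta_\varepsilon,z)-B(\zeta,\Lambda z)|\le C\delta\|z\|_H.\tag{18}$$

*Energy error.* We have $B_n(e,z)=\langle g,z\rangle-B_n(w_\varepsilon,z)$. By (15), (18) and the equation for $w$, this is $O(\delta\|z\|_H)$. Taking $z=e$ gives $\|e\|_H\le C\delta$.

*Residual.* Put $\mathcal R(\varphi)=\langle g,\varphi\rangle-B_n(w_\varepsilon,\varphi)=B_n(e,\varphi)$. We claim that w.o.p., for all $\zeta$ in the unit ball of $H^{2-s}(\Omega)$,
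$$|\mathcal R(\zeta_\varepsilon)|\le C\delta^2.\tag{19}$$
The mean is
$$\mathbb E\mathcal R(\zeta_\varepsilon)=B(w-w_\varepsilon,\zeta_\varepsilon)+(\mathcal E-\mathcal E_\varepsilon)(w_\varepsilon,\zeta_\varepsilon).$$
This is $O(\varepsilon)$ by (16). Indeed, $\|w-w_\varepsilon\|_{H^1}+|o(w_\varepsilon)|_2\le C\varepsilon$, and the cubes in $\Sigma$ contribute $O(\sqrt\varepsilon\cdot\sqrt\varepsilon)$.

For $k\in\mathbb R^d$, let $X(k)=(\mathcal R-\mathbb E\mathcal R)(e^{ik\cdot x})$. The functions $w_\varepsilon$ are uniformly Lipschitz. Splitting over cubes and applying Lemma 5 and (5) therefore gives
$$\|X(k)\|_{(m)}\le C_m(1+|k|)\,n^{-1/2}\log^{4d}n.$$
By Fourier inversion and Cauchy–Schwarz, $|(\mathcal R-\mathbb E\mathcal R)(\zeta_\varepsilon)|\le CZ$ for all $\zeta$ in the unit ball, where
$$Z^2=\int|\hat\vartheta(\varepsilon k)|^2\,|X(k)|^2\,(1+|k|)^{2s-4}\,dk.$$
Minkowski's inequality gives $\|Z\|_{(m)}\le C_m\varepsilon^{1-s}K^{-1/2}\log^{4d}n$. With $\alpha=(\frac12-s)/(d+1)>0$,
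$$\varepsilon^{1-s}K^{-1/2}=n^{-\alpha}\,\varepsilon^{1/2+\alpha}K^{-(1/2-\alpha)}\le n^{-\alpha}\delta^2.$$
Markov's inequality now proves (19).

*Duality.* For $\ell\in(H^s(\Omega))^*$, let $\zeta\in H^1(\Omega)$ solve $B(\zeta,\cdot)=\ell$. The solution map is bounded from $(H^1)^*$ to $H^1$, and from $L^2$ to $H^2$. By interpolation, $\|\zeta\|_{H^{2-s}}\le C\|\ell\|$. So (18) and (19) give
$$|\ell(\Lambda e)|=|B(\zeta,\Lambda e)|\le|\mathcal R(\zeta_\varepsilon)|+C\delta\|\ell\|\,\|e\|_H\le C\delta^2\|\ell\|.$$
This is the second bound.

By (12), $\|e1_{W^c}\|_2\le C\delta^2$. Since $|e|\le C$, (11) gives $\|e1_W\|_2\le C\delta^4$. Finally, $|w-w_\varepsilon|\le C\varepsilon$. This proves the third bound. ∎

### 7.2 The upper bound

If $v\equiv0$, then $f$ is a.e. constant and the errors vanish almost surely. So assume $v\not\equiv0$. Put
$$a=u_n-u,\qquad b=v_n-v,\qquad\Theta=\Psi(v_n)-\Psi(v),$$
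$$e_1=R_n(u+\Psi(v))-u,\qquad e_2=R_n(v+\lambda(f-u))-v.$$
Then $|e_i|\le C$, and $\|e_i\|_2\le C\delta^2$ by Proposition 11. From (1),
$$L_n(a-e_1)=\Theta+e_1,\qquad L_n(b-e_2)=e_2-\lambda a.\tag{20}$$
Pair the first equation with $b-e_2$ and the second with $a-e_1$. The symmetry of $L_n$ gives
$$\lambda\|a\|_2^2+\langle\Theta,b\rangle=\langle\Theta,e_2\rangle-\langle e_1,b\rangle+\langle a,e_2+\lambda e_1\rangle.$$
Separating the cases $|b|\ge2|e_2|$ and $|b|<2|e_2|$, we have pointwise
$$|\Theta e_2|\le\tfrac12\Theta b+C(|v|+|e_2|)^{r-2}e_2^2.$$
Therefore
$$\|a\|_2^2+\langle\Theta,b\rangle\le C\big(\delta^4+I_n+\langle|e_1|,|b|\rangle\big),\qquad I_n=\int(|v|+|e_2|)^{r-2}e_2^2\,d\mu_n.\tag{21}$$

**The case $p\le2$.** Here $r\ge2$, so $I_n\le C\delta^4$. By (21), it suffices to show that $\|b\|_2=O(\|a\|_2+\delta^2)$.

Suppose not. Then $t_n:=\|b-e_2\|_2\gg\|a\|_2+\delta^2$ along a subsequence. Put $z_n=(b-e_2)/t_n$. Then $\|z_n\|_2=1$, and $\|L_nz_n\|_2\to0$ by (20). So Lemma 8 applies, and its limit $w$ is constant. By (4) and (11),
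$$\|z_n1_W\|_2\le\|b-e_2\|_4\,\mu_n(W)^{1/4}/t_n\le C\delta^2/t_n\to0.$$
Hence $\|z_n-w\|_2\to0$ and $w=\pm1$.

Write $\Theta=b\int_0^1\Psi'(v+tb)\,dt$. By Theorem 1, the integral tends to $\Psi'(v)$ in $\|\cdot\|_2$. Thus
$$t_n^{-1}\langle\Theta,1\rangle\to w\int\Psi'(v)\,d\mu\ne0.$$
But (20) gives $\langle\Theta,1\rangle=-\langle e_1,1\rangle=o(t_n)$, a contradiction.

**The case $p>2$.** Here $1<r<2$, and $\Theta b\ge c(1+|b|)^{r-2}b^2$. Since $e_1$ is bounded, $C|e_1||b|\le\frac12\Theta b+C'e_1^2$. Hölder's inequality and (4) give $\|b\|_r^2\le C\langle\Theta,b\rangle$. So (21) yields
$$\mathrm{err}_n^2\le C(\delta^4+I_n).$$
We always have $I_n\le\|e_2\|_r^r\le C\delta^{2r}$. This proves the general bound in (i).

Now assume $|v|+|\nabla v|>0$ on $\overline\Omega$, and take $s=1-r/2\in(0,\frac12)$. Near each of its zeros, $v$ can be used as a $C^1$ coordinate. The fractional Hardy inequality $\int|x_d|^{-2s}h^2\le C\|h\|_{H^s(\mathbb R^d)}^2$ therefore gives
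$$\int_\Omega|v|^{-2s}h^2\,dx\le C\|h\|_{H^s(\Omega)}^2.$$

The weight $\varpi=(|v|+\varepsilon)^{-2s}$ is at most $\varepsilon^{-1}$, and it varies by a bounded factor on each $Q^*$. The integrand of $I_n$ is bounded, and it is at most $\varpi\,(e_2^2+\varepsilon^2)$. Write $e_2=e+O(\varepsilon)$, with $e$ as in Proposition 11. Then (11), (12) and Hardy's inequality give
$$I_n\le C\delta^8+C\int_\Omega\varpi\,(|\Lambda e|^2+\varepsilon^2)\,dx+C\varepsilon\|e\|_H^2\le C\delta^4.$$
This completes the proof of (i).

### 7.3 The lower bound

Let $g=v+\lambda(f-u)$. By (20), $b-e_2=R_n(b-\lambda a)$. Hence $\|e_2\|_1\le C\,\mathrm{err}_n$, and it suffices to prove $\langle g,e_2\rangle\ge c\delta^2$.

Since $B_n(v+e_2,\cdot)=\langle g,\cdot\rangle$,
$$\langle g,e_2\rangle=\|e_2\|_H^2+\langle g,v\rangle-B_n(v,v).$$
By Lemma 5 and (5), the quantity $\langle g,v\rangle-B_n(v,v)$ is w.o.p. within $n^{-2/5}=o(\delta^2)$ of its mean. Since $\int gv\,d\mu=B(v,v)$, we obtain
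$$\langle g,e_2\rangle=\|e_2\|_H^2+\mathcal E(v,v)-\mathcal E_\varepsilon(v,v)+o(\delta^2).\tag{22}$$
We bound the two contributions from below.

**The sampling term.** Let $S_n=\|\varepsilon L_nv\|_1$. The function $L_nv+L_ne_2=g-R_ng$ is bounded. So Cauchy–Schwarz gives
$$S_n\le C\varepsilon+C\|e_2\|_H.$$

Fix a closed ball in $\Omega$ on which $\nabla v\neq0$. For $x$ in this ball,
$$\operatorname{Var}(\varepsilon L_nv(x))=\frac1n\int\eta_\varepsilon(x-y)^2\,\frac{(v(x)-v(y))^2}{\varepsilon^2}\,d\mu(y)\ge\frac cK.$$
By Lemma 5, the fourth central moment is at most $C/K^2$. Hölder's inequality shows that the first absolute central moment is at least $cK^{-1/2}$. Hence $\mathbb E|\varepsilon L_nv(x)|\ge cK^{-1/2}$, and the Mecke formula gives $\mathbb ES_n\ge cK^{-1/2}$.

On a cube $Q$, write $\varepsilon L_nv(x)=\bar F(x)+\xi(F(x,\cdot))$, with $F$ bounded, in the notation of Lemma 5. The variable $\varepsilon^{-d}\int_Q|\varepsilon L_nv|\,d\mu_n$ differs from a deterministic number by at most $|\xi(|\bar F|)|+D^{1/2}Y(F)$. So (5) applies, and w.o.p. $S_n\ge cK^{-1/2}-n^{-2/5}$. Therefore
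$$\|e_2\|_H^2\ge c/K-o(\delta^2).\tag{23}$$

**The boundary term.** Let $\tilde\rho$ be a Lipschitz extension of $\rho|_\Omega$. With $t=\varepsilon h/2$ and $\Omega_t=(\Omega+t)\cap(\Omega-t)$,
$$\mathcal E_\varepsilon(v,v)=\frac12\int\eta(|h|)\int_{\Omega_t}\Big(\frac{v(x+t)-v(x-t)}\varepsilon\Big)^2\tilde\rho(x+t)\tilde\rho(x-t)\,dx\,dh.$$
The quotient equals $h\cdot\nabla v+o(\varepsilon)$ in $L^2$. Indeed, the error is at most $C\varepsilon\|v\|_{H^2}$, it is $O(\varepsilon^2)$ for smooth functions, and smooth functions are dense in $H^2$. By Rademacher's theorem, $\tilde\rho(\cdot+t)\tilde\rho(\cdot-t)=\tilde\rho^2+o(\varepsilon)$ in $L^1_{\rm loc}$. So, at cost $o(\varepsilon)$, we may replace the inner integrand by the continuous function $F_h=(h\cdot\nabla v)^2\tilde\rho^2$.

Where $\Omega=\{x_d<\kappa(x')\}$ locally, we have
$$\Omega_t=\{x_d<\kappa(x')-|t_d-\nabla\kappa(x')\cdot t'|+O(\varepsilon^2)\}.$$
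Hence, with $\nu$ the unit normal,
$$\int_{\Omega_t}F_h=\int_\Omega F_h-\int_{\partial\Omega}F_h\,|t\cdot\nu|\,dS+o(\varepsilon).$$
All these errors are $O(\varepsilon)$ uniformly in $|h|\le1$. Dominated convergence therefore gives
$$\mathcal E(v,v)-\mathcal E_\varepsilon(v,v)=\frac\varepsilon4\int_{\partial\Omega}\rho^2\int\eta(|h|)\,(h\cdot\nabla v)^2\,|h\cdot\nu|\,dh\,dS+o(\varepsilon).\tag{24}$$
The coefficient of $\varepsilon$ is positive when $\nabla v\not\equiv0$ on $\partial\Omega$. Combining (22)–(24) gives $\langle g,e_2\rangle\ge c(\varepsilon+1/K)$ for large $n$. This proves (ii). ∎
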